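\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Local Lemma for Hypergraph Reliability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The reliability of a hypergraph is the probability that it stays connected when its hyperedges fail independently with probability $p$. For graphs, this quantity has a fully polynomial randomized approximation scheme (FPRAS). Cen, Li, and Panigrahi (STOC 2024) asked what happens for hypergraphs.

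We give an FPRAS for every $p$ under a condition on individual hyperedges. It suffices that the vertices of each hyperedge of rank $r\ge3$ become separated with probability at most $\exp(-16r)$, at a slightly increased failure rate. This bound does not depend on the size of the hypergraph, and nothing is required of ordinary edges. Unless $\mathrm{NP}=\mathrm{RP}$, the bound has to decrease at least polynomially in $r$. We also show that the minimum cut value $\lambda$ cannot replace the local condition: the problem is hard even when $p^\lambda\le n^{-2+\gamma}$, for any fixed $\gamma>0$, although plain simulation solves it when $p^\lambda\le n^{-2}/2$.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a hypergraph with $n$ vertices and $m$ hyperedges, possibly parallel. Each hyperedge fails independently with probability $p\in(0,1)$. The \emph{reliability} $R_G(p)$ is the probability that the surviving hyperedges connect $V$, and $1-R_G(p)$ is the \emph{unreliability}. Either number can be exponentially small, so a relative approximation of one need not give a relative approximation of the other.

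For graphs, both problems are solved. Karger~\cite{Kar99} gave an FPRAS for unreliability. Two decades later, Guo and Jerrum~\cite{GJ19} gave one for reliability, and Anari, Liu, Oveis Gharan, and Vinzant~\cite{ALOV19} extended this to all matroids. Recent work covers two-terminal reliability~\cite{FFG26} and rooted reliability in directed graphs~\cite{CL26}.

Cen, Li, and Panigrahi~\cite{CLP24} began the study of hypergraphs with quasi-polynomial schemes for unreliability. They left two questions. The first, whether unreliability has a polynomial-time scheme, has been answered by Zheng~\cite{Zhe26}. The second is the approximability of hypergraph reliability, and it is the subject of this paper.

The earlier algorithms for hypergraph reliability that we know of are of two kinds. First, the unreliability is at most $n^2p^\lambda$, where $\lambda$ is the value of a minimum cut~\cite{CLP24}. So Monte Carlo simulation works when $p^\lambda\le n^{-2}/2$. But simulation is useless on large sparse networks: for fixed $p$, a hypergraph of bounded rank and degree has reliability $\exp(-\Omega(n))$. Second, if one vertex lies in every hyperedge, then the problem is to count set covers, and there are algorithms under conditions resembling the Lov\'asz local lemma~\cite{BDK08,HSZ19}. These need each variable to occur in few constraints. In a general network the constraints are the cuts, and even an edge of a cycle lies in $n-1$ minimum cuts.

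\subsection{Our Results}

The \emph{rank} of a hyperedge $e$ is $|e|$. Its \emph{local unreliability} $u_G(e,p)$ is the probability that the vertices of $e$ do not all lie in one component after the failures.

\begin{define}\label{def:safe}
A hyperedge $e$ is \emph{safe} at failure probability $p$ if at least one of the following holds:
\[
\text{(a) } |e|\le2;\qquad
\text{(b) } p\le\frac1{4|e|};\qquad
\text{(c) } u_G(e,p^{0.9})\le\exp(-16|e|).
\]
\end{define}

\begin{theorem}\label{thm:main}
There is a randomized algorithm that takes a hypergraph $G$ and rationals $p,\eps\in(0,1)$ such that all hyperedges are safe, and returns a number in $(1\pm\eps)R_G(p)$ with probability at least $3/4$. Its running time is polynomial in the input size and $1/\eps$.
\end{theorem}

The main content of the theorem is case (c). In bounded rank, it asks that each hyperedge's own vertices stay together with a sufficiently high \emph{constant} probability. The paths that keep them together may be long and may overlap arbitrarily, and $p$ may be close to $1$. As a simple example, (c) holds in rank at most $r$ if any two vertices of $e$ share at least $19r/\ln(1/p)$ hyperedges. By (a), the hypothesis also holds for every graph, however unreliable.

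Our second theorem explains why there is a hypothesis, why it depends on the rank, and why it is not stated in terms of $\lambda$.

\begin{theorem}\label{thm:hard}
Fix a rational $p\in(0,1)$ and assume $\mathrm{NP}\ne\mathrm{RP}$.
\begin{enumerate}
\item For infinitely many $r$, there is no FPRAS for $R_G(p)$ on hypergraphs of rank $r$ in which every hyperedge satisfies $u_G(e,p^{0.9})\le43\,r^{-0.8}$.
\item There is an $r$ such that, for every fixed $\gamma\in(0,1)$, there is no FPRAS for $R_G(p)$ on hypergraphs of rank $r$ with $p^\lambda\le n^{-2+\gamma}$.
\end{enumerate}
\end{theorem}

The exponent $2$ in the second part is optimal, by the Monte Carlo bound above. The first part does not match Theorem~\ref{thm:main}: our sufficient condition is exponential in the rank, while the necessary one is polynomial. We also do not settle unrestricted hypergraphs of rank three.

\subsection{Our Techniques}

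The algorithm samples connected sub-hypergraphs with the Glauber dynamics, which resamples one hyperedge at a time and refuses any move that disconnects. The work lies in bounding its spectral gap.

Say that two hyperedges \emph{conflict} in a connected sub-hypergraph if each can be removed alone but they cannot be removed together. A discrete Bochner identity~\cite{BCDP06} bounds the gap in terms of the smallest eigenvalue of the conflict graph, taken in the worst state of the chain. This worst-case criterion appears in Chen, Chen, Chen, Yin, and Zhang~\cite{CCCYZ25}; see~\cite{CL26} for an account of its Bochner proof, due to G\"obel et al., and for extensions. For graphs, the conflict graph is a disjoint union of cliques, and the criterion holds for every $p$.

Our first step is to understand conflict graphs of hypergraphs. We write the adjacency matrix as a Gram matrix minus a correction. The correction charged to a hyperedge $e$ is linear in the number of pieces into which the vertices of $e$ fall under $2$-connectivity. Long cycles of hyperedges create large cliques of conflicts, but these are absorbed by the Gram matrix. This step alone handles cases (a) and (b).

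The worst-case criterion cannot handle case (c). Take a hard instance and copy each hyperedge many times. The result satisfies (c), yet it contains the hard instance, and the chain can visit any of its connected sub-hypergraphs. We would like to ignore such states because they are unlikely. However, a spectral gap is a statement about all functions, including those whose gradients live on unlikely states.

Our second step deals with this. The Bochner identity contains a nonnegative second-derivative term, which the worst-case argument discards. A gradient concentrated on unlikely states should make this term large. Normally one would prove that with a log-Sobolev inequality for the conditioned measure, which is stronger than the gap we are trying to establish. Monotonicity avoids the circle. The charge to $e$ only decreases when hyperedges are added, and conditioning on connectivity only blocks deletions. This lets us prove the required inequality for \emph{independent} failures and carry it over to the conditioned measure with no loss, no matter how small the reliability is.

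The result, Lemma~\ref{lem:criterion}, applies to any product measure conditioned on an increasing event. Earlier bounds for general increasing events~\cite{DM14,FF25} deteriorate with the probability of the event. The idea of tolerating rare regions of negative curvature comes from geometry~\cite{ER91}. We also use the Lyapunov function argument of~\cite{BBCG08}, and an entropy inequality for monotone functions in the spirit of~\cite{BL98}.

\paragraph{Organization.}
Section~\ref{sec:prelim} sets up notation. Theorem~\ref{thm:main} is proved in Section~\ref{sec:alg} and Theorem~\ref{thm:hard} in Section~\ref{sec:hard}. Section~\ref{sec:conc} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Hypergraphs.}
We identify a set $S\subseteq E$ with the hypergraph $(V,S)$, and write $S+e$ and $S-e$ for adding and removing a hyperedge. Put $q=1-p$. The surviving set has law $\pi(S)=q^{|S|}p^{m-|S|}$.

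A family $\cU\subseteq2^E$ is \emph{increasing} if it is closed under taking supersets. The connected sub-hypergraphs form such a family. A function $F$ on $2^E$ is \emph{decreasing} if $F(S)\ge F(S')$ whenever $S\subseteq S'$.

\paragraph{Glauber dynamics.}
Let $\cU$ be an increasing family. For functions on $\cU$, put $\ip gh=\sum_{S\in\cU}\pi(S)g(S)h(S)$. Define
\[
L_eh(S)=\begin{cases}
q\,(h(S+e)-h(S))&\text{if }e\notin S,\\
p\,(h(S-e)-h(S))&\text{if }e\in S\text{ and }S-e\in\cU,\\
0&\text{otherwise,}
\end{cases}
\qquad L=\sum_{e\in E}L_e .
\]
The operator $I+L_e$ is conditional expectation under $\pi(\cdot\mid\cU)$, given all coordinates except $e$. So $-L_e$ is an orthogonal projection. The \emph{Glauber dynamics} has transition matrix $I+L/m$, which is positive semidefinite. It is irreducible, since $E$ can be reached from every state.

The Dirichlet form is
\[
\cE(g,h)=\ip{-Lg}{h}
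=q\sum_{e}\sum_{T\in\cU:\,e\notin T}\pi(T)\,\big(g(T+e)-g(T)\big)\big(h(T+e)-h(T)\big),
\]
and $\cE(h)=\cE(h,h)$. The \emph{gap} is the smallest nonzero eigenvalue of $-L$.

\begin{fact}[see {\cite[Chapter 12]{LP17}}]\label{fact:mix}
If the gap is at least $\delta\in(0,1]$, then after $t$ steps from the state $E$, the Glauber dynamics is within total variation distance $q^{-m/2}\exp(-\delta t/m)$ of $\pi(\cdot\mid\cU)$.
\end{fact}

\paragraph{Entropy.}
For a positive random variable $X$, let $\Ent[X]=\E[X\ln(X/\E[X])]$.

\begin{fact}[see {\cite[Chapter 4]{BLM13}}]\label{fact:ent}
On a finite product probability space:
\begin{enumerate}
\item $\Ent[X]\le\sum_f\E[\Ent_f[X]]$, where $\Ent_f$ is taken over coordinate $f$ with the others fixed.
\item If $\E[X]=1$, then $\E[XY]\le\Ent[X]+\ln\E[\exp(Y)]$ for every $Y$.
\end{enumerate}
\end{fact}
We also use $\Ent[X]\le\var[X]/\E[X]$, which follows from $\ln x\le x-1$.

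\section{Glauber Dynamics with Rare Conflicts}\label{sec:alg}

This section proves Theorem~\ref{thm:main}.

\subsection{Algorithm Description}

\paragraph{Base cases.}
If $G$ is disconnected, return $0$. If every hyperedge has rank at most two, run the FPRAS for graphs~\cite{ALOV19}.

Otherwise some hyperedge satisfies (b) or (c). In case (b), $q\ge1/2$. In case (c), $1-mq\le p^m\le u_G(e,p^{0.9})\le1/2$. So from now on
\begin{equation}\label{eq:q}
q\ge\frac1{2m}.
\end{equation}

\paragraph{Main case.}
We use the standard reduction from counting to sampling. Let $\cU$ be the family of connected sub-hypergraphs, and let
\[
Z(z)=\sum_{S\in\cU}z^{m-|S|},\qquad\text{so that}\qquad R_G(p)=q^mZ(p/q).
\]
Put $\rho=1-\frac1{2m}$ and $z_i=\rho^ip/q$. Let $\ell\ge1$ be the first index with $z_\ell\le\eps/(8m)$. For $0\le i<\ell$, let $\mu_i$ be the law of the surviving set at failure probability $p_i=z_i/(1+z_i)$, conditioned on connectivity. Then
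\[
a_i:=\frac{Z(z_{i+1})}{Z(z_i)}=\E_{S\sim\mu_i}\big[\rho^{m-|S|}\big]\in[1/2,1].
\]
For each $i$, the algorithm makes $M$ independent runs of the Glauber dynamics for $\mu_i$. Each run starts at $E$ and takes $t$ steps. Let $\hat a_i$ be the average of $\rho^{m-|S|}$ over the final states. The output is $q^m/\prod_{i<\ell}\hat a_i$. We choose $M$ and $t$ in Section~\ref{sec:time}.

\subsection{Correctness}

The samples are accurate because of the following lemma.

\begin{lemma}\label{lem:gap}
If $G$ is connected and all hyperedges are safe at $p$, then the Glauber dynamics on connected sub-hypergraphs has gap at least $\min\{q,\,1/n,\,3/4\}$.
\end{lemma}

We derive it from two statements that are proved afterwards. The first concerns an arbitrary increasing family $\cU$. For $S\in\cU$, let
\[
X(S)=\{e\in S:S-e\in\cU\}.
\]
Distinct $e,f\in X(S)$ \emph{conflict} in $S$, written $e\sim f$, if $S-e-f\notin\cU$. Sums over $e\sim f$ are over ordered pairs.

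\begin{lemma}\label{lem:criterion}
Let $\cU\subseteq2^E$ be a nonempty increasing family and let $\delta>0$. For each $e$, let $D_e$ be a nonnegative decreasing function on $2^{E-e}$. Suppose that for all $S\in\cU$ and all $x\in\mathbb R^{X(S)}$,
\begin{equation}\label{eq:conflict}
\sum_{e\sim f}x_ex_f\ \ge\ -\sum_{e\in X(S)}D_e(S-e)\,x_e^2 .
\end{equation}
Suppose also that for all $e$,
\begin{equation}\label{eq:moment}
\frac p4\,\ln\E[\exp(4D_e)]\le1-\delta,
\end{equation}
where the expectation is under independent failures on $E-e$, with no conditioning. Then the gap is at least $\delta$.
\end{lemma}

The second statement supplies the functions $D_e$ for connectivity. Call two vertices \emph{inseparable} in $T\subseteq E$ if they are connected in $T-f$ for every $f\in E$. This is an equivalence relation. For $T\subseteq E-e$, let $\kappa_e(T)+1$ be the number of its classes that meet $e$. Then $\kappa_e$ is decreasing and $0\le\kappa_e\le|e|-1$.

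\begin{lemma}\label{lem:conflict}
For the family of connected sub-hypergraphs, \eqref{eq:conflict} holds with $D_e=\max\{4\kappa_e-3,\,0\}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
We bound the left side of \eqref{eq:moment} in each case of Definition~\ref{def:safe}.

In case (a), $D_e\le1$, so it is at most $p=1-q$. Now let $|e|\ge3$, so that $D_e\le4|e|-7$. In case (b), it is at most $p(4|e|-7)\le1-1/n$.

In case (c), put $p'=p^{0.9}$ and $\theta=(p'-p)/(1-p)$. Since $1-p^{0.1}\ge(1-p)/10$, we have $\theta\ge p'/10$. Draw $T\subseteq E-e$ at failure probability $p$, and then delete each of its members independently with probability $\theta$. The resulting set $T'$ is a sample at failure probability $p'$.

If $\kappa_e(T)\ge1$, there is an $f$ such that the vertices of $e$ are not all connected in $T-f$. Given $T$, we have $T'\subseteq T-f$ with probability at least $\theta$. On the other hand, $T'$ fails to connect the vertices of $e$ with probability exactly $u_G(e,p')/p'$. Hence
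\[
\Pr[\kappa_e\ge1]\le\frac{u_G(e,p')}{p'\theta}\le\frac{10\exp(-16|e|)}{p^2}.
\]
It follows that
\[
\E[\exp(4D_e)]\le1+\Pr[\kappa_e\ge1]\exp(16|e|-28)\le1+p^{-2}.
\]
Since $\ln(1+x^2)\le x$ for $x\ge0$, the left side of \eqref{eq:moment} is at most $1/4$. Lemmas~\ref{lem:criterion} and~\ref{lem:conflict} finish the proof.
\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:criterion}}

We first show that on an increasing family, a function of small energy cannot concentrate where a decreasing potential is unusually large. The bound does not involve the probability of the family.

\begin{lemma}\label{lem:transfer}
Let $\cU$ be an increasing family on any finite ground set, and let $F$ be a nonnegative decreasing function on the whole cube. Then every $g:\cU\to\mathbb R$ satisfies
\[
\ip g{Fg}\le\cE(g)+\frac p4\ln\E_\pi[\exp(4F/p)]\cdot\ip gg .
\]
\end{lemma}

\begin{proof}
Let the ground set have $k$ elements. The case $k=0$ is trivial. Let $L^0$ and $\cE^0$ be the generator and Dirichlet form of the whole cube.

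The operator $I+L^0/k$ resamples a random coordinate, so it preserves nonnegative decreasing functions. So does multiplication by $F$, and hence so does $K=I+(L^0+F)/k$. The matrix $K$ is nonnegative and irreducible, with positive diagonal. By the Perron--Frobenius theorem, the vectors $K^j\mathbf 1$ converge after normalization to a positive eigenvector $\psi$. Thus $\psi$ is decreasing, and
\[
(L^0+F)\psi=\Lambda\psi
\]
for some real $\Lambda$. Normalize so that $\E_\pi[\psi^2]=1$.

Now restrict $\psi$ to $\cU$. At a state $S\in\cU$, the terms of $L^0\psi$ that are missing from $L\psi$ are those of blocked deletions. Each has the form $p(\psi(S-f)-\psi(S))$, which is nonnegative. Therefore
\begin{equation}\label{eq:super}
-L\psi\ge-L^0\psi=(F-\Lambda)\psi\qquad\text{on }\cU.
\end{equation}
For real $a,b$ and positive $s,s'$ we have $(a-b)^2\ge(s-s')(a^2/s-b^2/s')$, because $a^2s'/s+b^2s/s'\ge2ab$. Apply this to each term of $\cE(g)$, and then use \eqref{eq:super}:
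\[
\cE(g)\ge\cE(\psi,g^2/\psi)=\ip{-L\psi}{g^2/\psi}\ge\ip g{Fg}-\Lambda\ip gg .
\]

It remains to bound $\Lambda=\E_\pi[F\psi^2]-\cE^0(\psi)$. Fix all coordinates except $f$. Let $\psi$ equal $a$ when $f$ fails and $b$ when it survives, so $a\ge b>0$. Then
\[
\Ent_f[\psi^2]\le\frac{pq(a-b)^2(a+b)^2}{pa^2+qb^2}\le\frac4p\cdot pq(a-b)^2 .
\]
By Fact~\ref{fact:ent}(1), $\Ent[\psi^2]\le\frac4p\cE^0(\psi)$. Fact~\ref{fact:ent}(2), with $X=\psi^2$ and $Y=4F/p$, now gives $\Lambda\le\frac p4\ln\E_\pi[\exp(4F/p)]$.
\end{proof}

\paragraph{The Bochner identity.}
Fix $h:\cU\to\mathbb R$. For each $e$, let $\cU_e=\{T\in\cU:e\notin T\}$. This is an increasing family on the ground set $E-e$. Write $\ip\cdot\cdot_e$ and $\cE_e$ for its inner product and Dirichlet form, both defined from the product measure on $E-e$. For $T\in\cU_e$, put
\[
\varphi_e(T)=h(T+e)-h(T).
\]

\begin{claim}\label{claim:bochner}
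We have $\cE(h)=pq\sum_e\ip{\varphi_e}{\varphi_e}_e$, and
\[
\ip{Lh}{Lh}=\cE(h)+pq\sum_e\cE_e(\varphi_e)
+p^2\sum_{S\in\cU}\pi(S)\sum_{e\sim f}\varphi_e(S-e)\,\varphi_f(S-f).
\]
\end{claim}

\begin{proof}
The first identity restates the formula for $\cE$. For the second, expand $\ip{Lh}{Lh}=\sum_{e,f}\ip{L_eh}{L_fh}$. Since $-L_e$ is an orthogonal projection, the diagonal terms sum to $\cE(h)$.

Let $e\ne f$. Fix $B\subseteq E-e-f$, and let $w$ be its probability under the product measure on $E-e-f$. We compute the contribution to $\ip{L_eh}{L_fh}$ of the states of $\cU$ that agree with $B$ outside $\{e,f\}$.
\begin{enumerate}
\item Suppose $B\in\cU$. All four states are present and the two coordinates are independent. The contribution is $wp^2q^2(\varphi_e(B+f)-\varphi_e(B))^2$. Summing over $f$ and $B$ gives $pq\,\cE_e(\varphi_e)$.
\item Suppose $B\notin\cU$ and $B+e,B+f\in\cU$. This says that $e\sim f$ in $S=B+e+f$. We have $L_eh(B+e)=L_fh(B+f)=0$, so only $S$ contributes. It gives $\pi(S)p^2\varphi_e(S-e)\varphi_f(S-f)$.
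\item In the remaining cases, one of $L_eh$ and $L_fh$ vanishes on all these states.\qedhere
\end{enumerate}
\end{proof}

Apply \eqref{eq:conflict} with $x_e=\varphi_e(S-e)$. It shows that the last term in Claim~\ref{claim:bochner} is at least $-pq\sum_e\ip{\varphi_e}{pD_e\varphi_e}_e$. Next apply Lemma~\ref{lem:transfer} to $\cU_e$ with $F=pD_e$. By \eqref{eq:moment},
\[
\ip{\varphi_e}{pD_e\varphi_e}_e\le\cE_e(\varphi_e)+(1-\delta)\ip{\varphi_e}{\varphi_e}_e .
\]
The terms $\cE_e(\varphi_e)$ cancel, and we are left with $\ip{Lh}{Lh}\ge\delta\,\cE(h)$. If $h$ is an eigenfunction of $-L$ with eigenvalue $\beta>0$, this reads $\beta^2\ge\delta\beta$. Lemma~\ref{lem:criterion} follows.\qed

\subsubsection{Proof of Lemma~\ref{lem:conflict}}

Fix a connected $S$ and put $X=X(S)$. For distinct $e,f\in X$, let $k(e,f)$ be the number of components of $S-e-f$. Thus $e\sim f$ exactly when $k(e,f)\ge2$. Every component of $S-e-f$ meets both $e$ and $f$, because $S-f$ and $S-e$ are connected.

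\paragraph{The splits of one hyperedge.}
Fix $e\in X$ and a vertex $v_0\in e$. Put $H=S-e$ and $\kappa=\kappa_e(H)$. For $f\sim e$, a \emph{branch} of $f$ is a component of $H-f$ that does not contain $v_0$. Let $W_f$ be the union of the branches of $f$.

\begin{claim}\label{claim:nest}
Let $f\ne f'$ both conflict with $e$. Then $W_f$ lies in a branch of $f'$, or $W_{f'}$ lies in a branch of $f$, or $W_f\cap W_{f'}=\emptyset$.
\end{claim}

\begin{proof}
The hyperedge $f$ lies inside one component of $H-f'$. Suppose this component is a branch $U'$. The other components of $H-f'$ are connected without using $f$, and they all meet $f'$. So $V\setminus U'$ lies in a single component of $H-f$. That component contains $v_0$, and hence $W_f\subseteq U'$. The case in which $f'$ lies in a branch of $f$ is symmetric.

Otherwise, $f$ avoids $W_{f'}$ and $f'$ avoids $W_f$. Each branch of $f'$ is then connected in $H-f$ and meets $f'$. So it lies in the component of $v_0$ in $H-f$, and it avoids $W_f$.
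\end{proof}

Let $\cF_e$ be the family of all sets $e\cap W_f$ and $e\cap U$, where $f\sim e$ and $U$ is a branch of $f$. Its members are nonempty, and it is laminar by Claim~\ref{claim:nest}.

\begin{claim}\label{claim:count}
$\displaystyle|\cF_e|+\sum_{f:\,k(e,f)\ge3}\big(k(e,f)-1\big)\le\max\{4\kappa-3,0\}$.
\end{claim}

\begin{proof}
Inseparability in $H$ divides $e$ into $\kappa+1$ parts. Each member of $\cF_e$ is a union of some of the $\kappa$ parts that avoid $v_0$. If $\kappa=0$, then $e$ has no conflicts and both sides vanish. Otherwise, a laminar family of nonempty subsets of a $\kappa$-element set has at most $2\kappa-1$ members, so $|\cF_e|\le2\kappa-1$.

The sum counts the pairs $(f,U)$ in which $f$ has at least two branches and $U$ is one of them. For such a pair, $e\cap U\subsetneq e\cap W_f$, so $e\cap U$ is a non-maximal member of $\cF_e$.

Different pairs give different members. This is clear when they have the same $f$. Suppose $e\cap U=e\cap U'$ for pairs $(f,U)$ and $(f',U')$ with $f\ne f'$. By Claim~\ref{claim:nest} and symmetry, we may assume $W_f\subseteq U'$. Then $e\cap U\subsetneq e\cap W_f\subseteq e\cap U'$, a contradiction. So the sum is at most $2\kappa-2$.
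\end{proof}

\paragraph{Comparing splits of different hyperedges.}
The incidence graph of $S$ has node set $V\cup S$ and an edge $(g,v)$ for every $v\in g\in S$. Consider its edge space over $\mathbb F_2$, modulo the subspace of cuts. For $A\subseteq e$, let $\chi(e,A)$ be the class of the edge set $\{e\}\times A$.

For distinct $e,f\in X$, we have $\chi(e,A)=\chi(f,B)$ if and only if some union $U$ of components of $S-e-f$ satisfies
\begin{equation}\label{eq:same}
A\in\{e\cap U,\ e\setminus U\}\qquad\text{and}\qquad B\in\{f\cap U,\ f\setminus U\}.
\end{equation}
Indeed, equality means that $(\{e\}\times A)\cup(\{f\}\times B)$ is the boundary of a node set $Y$. No other hyperedge has an incidence in this boundary, so $U=Y\cap V$ is a union of components of $S-e-f$. The boundary edges at $e$ lead to $e\cap U$ or to $e\setminus U$, according to whether the node $e$ is outside or inside $Y$. The same holds for $f$. Conversely, given $U$, take $Y$ to consist of $U$, the hyperedges of $S-e-f$ inside $U$, and the appropriate subset of $\{e,f\}$.

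Since $S-e$ is connected, the same reasoning shows that $\chi(e,A)=\chi(e,A')$ exactly when $A'\in\{A,e\setminus A\}$. Define
\[
\cP_e=\{\chi(e,e\cap U):\ f\sim e,\ U\text{ a component of }S-e-f\}.
\]
Then $A\mapsto\chi(e,A)$ is a bijection from $\cF_e$ to $\cP_e$.

\begin{claim}\label{claim:gram}
For distinct $e,f\in X$, the number $|\cP_e\cap\cP_f|$ equals $0$ if $k(e,f)=1$, equals $1$ if $k(e,f)=2$, and equals $k(e,f)$ otherwise.
\end{claim}

\begin{proof}
Suppose $A\in\cF_e$ and $\chi(e,A)\in\cP_f$. By \eqref{eq:same}, $A=e\cap U$ for a union $U$ of components of $S-e-f$. Since $A$ is nonempty and avoids $v_0$, we must have $f\sim e$, and $U$ is a nonempty union of branches of $f$.

We show that $U$ is a single branch or all of $W_f$. The member $A$ of $\cF_e$ arises from some $f'\sim e$. If $f'=f$, there is nothing to prove. Otherwise $W_f$ and $W_{f'}$ both contain $A$, so Claim~\ref{claim:nest} leaves two cases. If $W_f$ lies in a branch of $f'$, then $A\supseteq e\cap W_f$, and so $U=W_f$. If $W_{f'}$ lies in a branch of $f$, then $U$ is that branch.

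Conversely, by \eqref{eq:same}, the $k(e,f)-1$ branches and the set $W_f$ each give an element of $\cP_e\cap\cP_f$. These elements are distinct, except that $W_f$ is itself the only branch when $k(e,f)=2$.
\end{proof}

The matrix with entries $|\cP_e\cap\cP_f|$ is the Gram matrix of the indicator vectors of the sets $\cP_e$. So it is positive semidefinite. By Claim~\ref{claim:gram} and $x_ex_f\le(x_e^2+x_f^2)/2$,
\begin{align*}
\sum_{e\sim f}x_ex_f
&=\sum_{e,f\in X}|\cP_e\cap\cP_f|\,x_ex_f-\sum_{e\in X}|\cF_e|\,x_e^2
-\sum_{e\ne f:\,k(e,f)\ge3}\big(k(e,f)-1\big)x_ex_f\\
&\ge-\sum_{e\in X}\Big(|\cF_e|+\sum_{f:\,k(e,f)\ge3}\big(k(e,f)-1\big)\Big)x_e^2 .
\end{align*}
Claim~\ref{claim:count} now gives \eqref{eq:conflict}. This proves Lemma~\ref{lem:conflict}.\qed

\subsection{Running Time}\label{sec:time}

By \eqref{eq:q}, $p/q\le2m$, so $\ell=O(m\log(2m/\eps))$. Each $p_i$ is at most $p$, and a safe hyperedge stays safe when the failure probability decreases. By Lemma~\ref{lem:gap}, every chain that the algorithm runs has gap at least $1/(2m+n)$.

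By Fact~\ref{fact:mix}, some $t=O(m^2(m+n)\log(2m/\eps))$ makes the total variation error of each run at most $\eps/(32\ell)$. By Hoeffding's inequality, some $M=O(\ell^2\eps^{-2}\log(2\ell))$ ensures that, with probability at least $3/4$, every $\hat a_i$ is within $\eps/(32\ell)$ of its expectation.

On this event, $|\hat a_i-a_i|\le\eps/(16\ell)$. Since $a_i\ge1/2$, we get $|\ln(\hat a_i/a_i)|\le\eps/(4\ell)$. Moreover,
\[
R_G(p)=\frac{q^mZ(z_\ell)}{\prod_{i<\ell}a_i}
\qquad\text{and}\qquad
1\le Z(z_\ell)\le(1+z_\ell)^m\le\exp(\eps/8).
\]
So the output is within a factor $\exp(3\eps/8)$ of $R_G(p)$, and therefore lies in $(1\pm\eps)R_G(p)$.

The algorithm takes $\ell Mt$ steps, each needing one connectivity test. The $p_i$ are rationals of polynomial bit length. This proves Theorem~\ref{thm:main}.\qed

\section{Hardness under Weaker Hypotheses}\label{sec:hard}

This section proves Theorem~\ref{thm:hard}. For a graph $\Gamma$, let $I_\Gamma(z)=\sum_Jz^{|J|}$, where $J$ ranges over the independent sets. We reduce from the following result.

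\begin{theorem}[\cite{SS14,GSV16}]\label{thm:hc}
Fix $\Delta\ge3$ and $z>(\Delta-1)^{\Delta-1}/(\Delta-2)^\Delta$. Unless $\mathrm{NP}=\mathrm{RP}$, there is no FPRAS for $I_\Gamma(z)$ on $\Delta$-regular graphs.
\end{theorem}

The threshold in this theorem is at most $4/(\Delta-2)$. The theorem also excludes approximation within any constant factor, since running such an algorithm on $O(1/\eps)$ disjoint copies of $\Gamma$ would give an FPRAS.

\subsection{Small Local Unreliability}

Fix an integer $j\ge1$, and put $s=p^j$ and $\Delta=\lceil4/s\rceil+2$. Then $s/(1-s)>4/(\Delta-2)$, so Theorem~\ref{thm:hc} applies with $z=s/(1-s)$.

Let $\Gamma$ be a $\Delta$-regular graph on $N$ vertices. We use the usual encoding of vertex cover as set cover. The vertices of $G$ are the edges of $\Gamma$ and a root $o$. For each vertex $x$ of $\Gamma$, include $j$ parallel copies of the hyperedge formed by $o$ and the edges at $x$. The rank is $r=\Delta+1$.

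The survivors connect $G$ exactly when the vertices $x$ that lose all $j$ copies form an independent set. Hence
\[
R_G(p)=(1-s)^N\,I_\Gamma\Big(\frac s{1-s}\Big),
\]
and this quantity is hard to approximate within any constant factor.

At failure probability $p^{0.9}$, a given non-root vertex is cut off from $o$ with probability $s^{1.8}$. Since $r\le4/s+4\le8/s$, every hyperedge satisfies
\[
u_G(e,p^{0.9})\le r\,(8/r)^{1.8}\le43\,r^{-0.8}.
\]
Letting $j$ vary gives infinitely many values of $r$. This proves the first part.

\subsection{Large Minimum Cut}

Let $G_0$ be the hypergraph just constructed, with $j=1$, and let $n_0$ be its number of vertices. We raise its minimum cut by adding paths so long that they almost never help.

Let $b$ be the least integer for which $\sigma=p^b$ is at most $n_0^{-5/\gamma}$. Put $d=\lceil2n_0/(q\sigma)\rceil$. Join each non-root vertex $v$ to $o$ by two new paths. Each path has $d$ links, and each link consists of $b$ parallel ordinary edges. Call the result $G$. It has the same rank as $G_0$, and its size is polynomial in $n_0$.

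\paragraph{The minimum cut.}
The links form a $2$-edge-connected graph on all the vertices. So $\lambda\ge2b$ and $p^\lambda\le\sigma^2$. The number of vertices is $n=O(n_0^2/\sigma)=O(\sigma^{-1-2\gamma/5})$. Since $(2-\gamma)(1+2\gamma/5)<2$, we have $p^\lambda\le n^{-2+\gamma}$ for all sufficiently large $n_0$.

\paragraph{The reliability.}
A link breaks with probability $\sigma$. Two broken links on the same path disconnect $G$. A path has at most one broken link with probability
\[
c=(1-\sigma)^d+d\sigma(1-\sigma)^{d-1}.
\]
Conditioned on this, the path acts as a single edge $\{v,o\}$ that survives with probability $\eta=(1-\sigma)^d/c\le1/(d\sigma)$. Therefore $R_G(p)=c^{2(n_0-1)}R'$, where $R'$ is the reliability of $G_0$ together with these $2(n_0-1)$ extra edges.

Add the extra edges one at a time. Some hyperedge of $G_0$ contains both $v$ and $o$, and it survives with probability $q$. So identifying $v$ with $o$ raises the reliability by a factor of at most $1/q$. Each extra edge therefore raises it by a factor of at most $1+\eta/q\le1+1/(2n_0)$. It follows that
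\[
R_{G_0}(p)\le R'\le3R_{G_0}(p).
\]
The number $c$ can be computed exactly. An FPRAS for $R_G(p)$ would thus approximate $R_{G_0}(p)$ within a constant factor. This proves the second part.\qed

\section{Conclusion}\label{sec:conc}

Hypergraph reliability can be approximated in polynomial time, at any failure probability, when each hyperedge of rank at least three is sufficiently reliable locally. A large minimum cut gives no such guarantee until simulation is about to succeed anyway.

Two questions remain. The first is whether $\exp(-16r)$ can be replaced by an inverse polynomial in $r$, as the results for set covers~\cite{HSZ19} suggest. The second is whether rank three needs any hypothesis at all. The reduction of Section~\ref{sec:hard} with $\Delta=3$ and $j=1$ shows that rank four is hard for $p>4/5$, but it says nothing about rank three.

\end{document}
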